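# The minimal quasiperiod for coefficients of Gaussian polynomials modulo N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $k\ge 2$. Pentland proved that the number of coefficients of $\binom{n+k}{k}_q$ congruent to $R$ modulo $N$ is a quasipolynomial in $n$. His quasiperiod is divisible by $N^{k-1}$, and he asked for the minimal one. We show that the period $\pi_N$ modulo $N$ of the number of partitions into at most $k$ parts is always a quasiperiod. It is only $O_k(N)$. We then prove that it is optimal. It is the minimal quasiperiod for every residue $R$ when $N$ is a power of a sufficiently large prime. It is also the least quasiperiod common to all residues for all but finitely many $N$.

## 1. Introduction

Fix $k\ge2$, and put $m=k-1$ and $L=\operatorname{lcm}(1,\dots,k)$. For $n\ge 0$ and $N\ge2$, write
$$\binom{n+k}{k}_q=\sum_{\alpha=0}^{kn}c(n,\alpha)q^\alpha,\qquad f_{N,R}(n)=\#\{0\le\alpha\le kn:\ c(n,\alpha)\equiv R \pmod N\}.$$
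A positive integer $Q$ is a *quasiperiod* of $f_{N,R}$ if $f_{N,R}$ is a polynomial on each residue class modulo $Q$. The quasiperiods are the multiples of the minimal one.

### Previous results

The number of partitions of $x$ into at most $k$ parts is periodic modulo $N$. Let $\pi_N=\pi_N(k)$ be its minimal period, and put $\pi_1=1$. Nijenhuis and Wilf [NW] determined it for primes and Kwong [K] for prime powers:
$$\pi_{p^e}=p^{\,e+b-1}\,\frac{L}{p^{v_p(L)}},\qquad \pi_N=\operatorname*{lcm}_{p^e\| N}\pi_{p^e}.\tag{1}$$
Here $b$ is the least integer with $p^b\ge\sum_{i\le k}p^{v_p(i)}$. In particular $b>v_p(L)$, and $\pi_{p^e}=p^eL$ for $p>k$.

Stanley conjectured that $f_{N,R}$ is a quasipolynomial for prime $N$. Pentland [P] proved this for all $N$, with the quasiperiod $\pi'_N(k)$ defined by
$$\pi_N'(1)=1,\qquad \pi'_N(k)=\pi'_N(k-1)\operatorname{lcm}\bigl(N,\ \pi_N(k)/\pi_N(k-1)\bigr).$$
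He posed the problem of finding the minimal quasiperiod, and expected it to lie between $\pi_N(k)$ and $\pi_N'(k)$. To my knowledge, his is the best previous upper bound, and no general lower bound has been proved.

### New results

**Theorem 1.** For all $k,N\ge2$ and all $R$, the function $f_{N,R}$ is a quasipolynomial of degree at most one with quasiperiod $\pi_N$. It is given explicitly by (4) below.

If all prime factors of $N$ exceed $k$, this replaces $\pi'_N=N^{k-1}L$ by $NL$. For fixed $N$ and $k\to\infty$, it replaces $\log\pi'_N\sim(1+\log N)k$ by $\log\pi_N\sim k$.

Our main results are the matching lower bounds.

**Theorem 2.** For every $k\ge2$ there is $p_0(k)$ with the following property. For every prime $p\ge p_0(k)$, every $e\ge1$ and **every** residue $R$, the minimal quasiperiod of $f_{p^e,R}$ is exactly $p^e\operatorname{lcm}(1,\dots,k)$.

Let $\Pi_N$ be the least common quasiperiod of the functions $f_{N,R}$ for $R\in\mathbb Z/N$.

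**Theorem 3.** For every $k\ge2$, we have $\Pi_N=\pi_N$ for all but finitely many integers $N$.

For general moduli, one cannot replace $\Pi_N$ by the minimal quasiperiod of an arbitrary single residue.

**Proposition 4.** For $k=3$ there are infinitely many $N$ for which some $f_{N,R}$ is identically zero.

We do not compute the thresholds in Theorems 2 and 3. For $k\ge3$ we leave open whether Theorem 3 has any exceptions.

The proof expresses the constant term of $f_{N,R}$ as a sum of sawtooth functions over the points of finitely many plane curves. We show that one of these curves is not related to any other by an affine change of its second variable. Exponential sums then show that its contribution cannot be cancelled.

## 2. An exact formula

Put $(q)_i=(1-q)\cdots(1-q^i)$. The $q$-binomial theorem gives the classical expansion (compare [SZ])
$$\binom{n+k}{k}_q=\sum_{i=0}^k q^{in}A_i(q),\qquad A_i(q)=\frac{(-1)^iq^{i(i+1)/2}}{(q)_i(q)_{k-i}}.\tag{2}$$

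For $0\le i\le m$, the rational function $A_i$ has negative degree and its poles are $L$-th roots of unity. Hence $a_i(x)=[q^x]A_i$ is a quasipolynomial for all $x\ge0$, with quasiperiod $L$. We use this quasipolynomial to define $a_i$ on $\mathbb Z$. A rational quasipolynomial is periodic modulo $1$, so integrality and congruences that hold for large $x$ hold on all of $\mathbb Z$.

The function $a_0$ counts partitions into at most $k$ parts, and
$$A_i=(-1)^iq^{i(i+1)/2}\binom ki_qA_0.$$
So $a_i$ is an integer combination of shifts of $a_0$. Therefore every $a_i$ has period $P:=\pi_N$ modulo $N$.

Following Pentland, we cut the coefficient sequence into $k$ sections. For $0\le j\le m$, put
$$d_j(n,y)=\sum_{i=0}^j a_i\bigl((j-i)n+y\bigr).$$
The terms of (2) with $i>j$ involve only exponents greater than $(j+1)n$. Hence
$$c(n,jn+y)=d_j(n,y)\qquad(0\le y\le n).\tag{3}$$

Let $((x))=x-\lfloor x\rfloor-\frac12$ for $x\notin\mathbb Z$, and $((x))=0$ for $x\in\mathbb Z$. Define
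$$S(n)=\{(j,y):\ 0\le j\le m,\ y\in\mathbb Z/P,\ d_j(n,y)\equiv R \pmod N\},$$
$$Z(n)=|S(n)|,\qquad \Psi(n)=\sum_{(j,y)\in S(n)}((y/P)).$$
These depend only on $n$ modulo $P$.

**Proof of Theorem 1.** Let $\varepsilon=1$ if $R\equiv1\pmod N$, and $\varepsilon=0$ otherwise. It suffices to prove
$$f_{N,R}(n)=\frac{n}{P}\,Z(n)-2\Psi(n)+\varepsilon\qquad(n\ge0).\tag{4}$$

The symmetry $c(n,\alpha)=c(n,kn-\alpha)$ and (3) give $d_j(n,y)=d_{m-j}(n,n-y)$ for $0\le y\le n$. By periodicity this holds modulo $N$ for all integers $n,y$. So $(j,y)\mapsto(m-j,n-y)$ is an involution of $S(n)$. For $n=0$ this gives $\Psi(0)=0$, and (4) holds.

Let $n\ge1$. Count the integers in $[0,n]$ congruent to $y$ modulo $P$, giving the endpoints weight $\frac12$. The result is
$$\frac nP-\Bigl(\!\Bigl(\frac yP\Bigr)\!\Bigr)-\Bigl(\!\Bigl(\frac{n-y}P\Bigr)\!\Bigr).$$
Sum this over $S(n)$. By (3) the total is $f_{N,R}(n)-\varepsilon$, because only the two coefficients $c(n,0)=c(n,kn)=1$ are counted with weight $\frac12$. By the involution, both sawtooth sums equal $\Psi(n)$. ∎

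A representation $s(n)n+t(n)$ with periodic $s,t$ is unique. So (4) implies:
$$\text{every quasiperiod of } f_{N,R}\text{ is a period of }\Psi.\tag{5}$$
Also, to prove that $P$ is minimal, it suffices to exclude $P/\ell$ for each prime $\ell\mid P$.

**The case $k=2$.** Here $\pi_N=2N$ and $c(n,\alpha)=\lfloor\min(\alpha,2n-\alpha)/2\rfloor+1$. A value $v\ge1$ occurs $0,1,3,4$ times for $n<2v-2$, $n=2v-2$, $n=2v-1$, $n\ge2v$ respectively.

Hence, for $n\ge 1$, the difference $f_{N,R}(n)-f_{N,R}(n-1)$ is bounded, and it equals $2$ exactly when $n\equiv2R-1\pmod{2N}$. Every quasiperiod of $f_{N,R}$ is a period of this bounded difference, so it is a multiple of $2N$. This proves Theorems 2 and 3 for $k=2$, without exceptions.

From now on, $k\ge3$.

## 3. The section curves

Let $a_{i,\rho}\in\mathbb Q[X]$ be the polynomial that gives $a_i$ on the class $\rho$ modulo $L$. By partial fractions,
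$$a_{i,\rho}(X)=\sum_\zeta\zeta^{-\rho}w_{i,\zeta}(X),\tag{6}$$
where $\zeta$ runs over the poles of $A_i$. The degree of $w_{i,\zeta}$ is exactly one less than the order of the pole.

At a primitive $d$-th root of unity this order is $\lfloor i/d\rfloor+\lfloor(k-i)/d\rfloor$. So $w_{i,1}$ has degree $m$, with leading coefficient $(-1)^i\binom ki/(k!\,m!)$. All other $w_{i,\zeta}$ have degree at most $\lfloor k/2\rfloor-1\le m-2$.

For $(n,y)\equiv(r,\sigma)\pmod L$, the function $d_j$ equals the polynomial
$$F_{j,r,\sigma}(n,y)=\sum_{i=0}^j a_{i,(j-i)r+\sigma}\bigl((j-i)n+y\bigr).$$
We say that this polynomial has *type* $j$. Let $\mathcal H$ be the finite set of all these polynomials. The homogeneous parts of degrees $m$ and $m-1$ depend only on the type. The part of degree $m$ is $\Phi_j/(k!\,m!)$, where
$$\Phi_j=\sum_{t=0}^m\binom mt s_{j,t}\,n^ty^{m-t},\qquad s_{j,t}=\sum_{i=0}^j(-1)^i\binom ki(j-i)^t.$$

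The numbers $s_{j,0},s_{j,1},s_{j,2}$ are the coefficients of $z^j$ in $(1-z)^m$, $z(1-z)^{m-1}$ and $z(1+z)(1-z)^{m-2}$ respectively. Therefore
$$s_{j,0}=(-1)^j\binom mj,\qquad s_{j,1}=-\frac jm\,s_{j,0},\qquad s_{j,2}=\frac{m+1-2j}{m-1}\,s_{j,1}.\tag{7}$$
In particular, each $H\in\mathcal H$ has a unique type and a nonzero coefficient of $y^m$. We write $H_n,H_y$ for its derivatives in the first and second variables.

A *large* prime is always assumed to exceed $k$, to divide no denominator occurring in $\mathcal H$, and to keep distinct members of $\mathcal H$ distinct.

**Lemma 5 (rigidity).** Let $K$ be a field of characteristic zero or of large prime characteristic. Let $F,H\in\mathcal H$, with $F$ of type $1$, and let $R,c,c'\in K$ with $c\ne0$. If $F-R$ divides $H(n,cy+c')-R$ in $K[n,y]$, then $H=F$, $c=1$ and $c'=0$.

*Proof.* Both polynomials have degree $m$, so $H(n,cy+c')-R=\mu(F-R)$ for a constant $\mu\ne0$. Let $j$ be the type of $H$. Comparing terms of degree $m$ gives
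$$c^ms_{j,0}=-m\mu,\qquad c^{m-1}s_{j,1}=\mu,\qquad c^{m-2}s_{j,2}=\mu.$$
By (7), the first two equations give $c=j$, and the last two give $c(m-1)=m+1-2j$. Thus $k(j-1)=0$ in $K$, so $j=1$ and $c=\mu=1$. Comparing terms of degree $m-1$ now gives $c'\,\partial\Phi_1/\partial y=0$. Hence $c'=0$ and $H=F$. ∎

The polynomials of type $1$ have separated variables:
$$F_{1,r,\sigma}(n,y)=a_{0,r+\sigma}(n+y)+a_{1,\sigma}(y).$$

We use the following theorem of Fried ([F, Proposition 2]; see also [BT, Theorem 8.1]). Suppose $f,g\in\mathbb C[X]$ are nonconstant and $f(X)-g(Y)$ is reducible. Then there are polynomial decompositions $f=f_1\circ f_2$ and $g=g_1\circ g_2$ such that $f_1(X)-g_1(Y)$ is reducible, and $f_1(X)-z$ and $g_1(X)-z$ have the same splitting field over $\mathbb C(z)$.

Let $\tau(m)$ be the number of divisors of $m$.

**Lemma 6.** Let $u,w\in\mathbb C[X]$ have degree $m$. Then $u(X)+w(Y)-R$ is reducible for at most $\tau(m)-1$ values $R\in\mathbb C$.

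*Proof.* Apply Fried's theorem to $f=u-R$ and $g=-w$. Comparing ramification in the common splitting field shows that $f_1$ and $g_1$ have the same degree $t$ and the same finite critical values. We have $t\mid m$, and reducibility forces $t>1$.

Normalize $f_2$ to be monic with zero constant term. It is then determined by $t$ and the top $m/t$ coefficients of $u$. So the critical values of $f_1$ form a set $U_t-R$, where $U_t$ is finite, nonempty and independent of $R$. Likewise, those of $g_1$ form a set $W_t$ independent of $R$. For each $t$, at most one $R$ satisfies $U_t-R=W_t$. ∎

To treat every residue $R$, we need a counting lemma. Let $\kappa(x)$ be the number of prime powers in $(x/2,x]$.

**Lemma 7.** For $m\ge2$, we have $\kappa(m)+\kappa(m+1)\ge\tau(m)$.

*Proof.* The interval $(x/2,x]$ contains at least $1,2,3,4,5$ primes for $x\ge2,11,17,29,41$ respectively [R]. For $x\ge41$ it contains more than $0.3x/\log(x/2)$ primes [RS, (3.8)]. For $x\ge4$ it also contains a composite power of $2$. This gives the following bounds.

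| $m$ | 2–3 | 4–11 | 12–23 | 24–35 | 36–59 | 60–119 | 120–359 |
|---|---|---|---|---|---|---|---|
| $\kappa(m)+\kappa(m+1)\ge$ | 2 | 4 | 6 | 8 | 10 | 12 | 20 |
| $\tau(m)\le$ | 2 | 4 | 6 | 8 | 10 | 12 | 20 |

For $m\ge360$, use $0.3m/\log(m/2)>\sqrt m$ and $\tau(m)\le2\sqrt m$. ∎

**Lemma 8.** Let $\ell\mid L$ be prime. Let $K=\mathbb C$, or $K=\overline{\mathbb F}_p$ with $p$ sufficiently large in terms of $k$. For every $R\in K$ there are $r,\sigma$ such that $F_{1,r,\sigma}-R$ is irreducible over $K$ and $F_{1,r+L/\ell,\sigma}\ne F_{1,r,\sigma}$.

*Proof.* First let $K=\mathbb C$. For a prime $t\le k$, let $d$ be the largest power of $t$ dividing $L$. In (6), only roots of unity of order divisible by $d$ contribute to
$$a_{0,\rho+L/t}-a_{0,\rho}.$$
Only those of order exactly $d$ contribute to the coefficient of $X^{\lfloor k/d\rfloor-1}$. Call this coefficient $\delta_t(\rho)$. It is a nontrivial combination of distinct characters of $\mathbb Z/d$, so it depends only on $\rho\bmod d$ and is not identically zero. If $d>k/2$, the whole difference is the constant $\delta_t(\rho)$.

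By the Chinese remainder theorem, choose $\rho$ with every $\delta_t(\rho)\neq0$. Adding $L/t$ to $\rho$ does not change $\delta_{t'}$ for $t'\ne t$. Now add to $\rho$ any subset sum of the numbers $L/t$ with $t\ne\ell$ and $d>k/2$. This preserves $\delta_\ell\ne0$. It changes $a_{0,\rho}$ by the corresponding subset sum of at least $\kappa(k)-1$ nonzero rational constants.

For $d\ge2$, the poles of $A_1$ at primitive $d$-th roots of unity have order $\lfloor m/d\rfloor$. So the same argument applies to $a_{1,\sigma}$, with $m$ in place of $k$ and with no prime excluded. It supplies $\kappa(m)$ further nonzero constants.

A list of $h$ nonzero real numbers has at least $h+1$ distinct subset sums. By Lemma 7, we obtain at least $\tau(m)$ distinct polynomials $a_{0,\rho}(X)+a_{1,\sigma}(Y)-R$. They differ only in their constant terms, and all have $\delta_\ell(\rho)\ne0$. By Lemma 6, one of them is irreducible. Take $r=\rho-\sigma$.

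For positive characteristic we use Noether's theorem [S, Chapter V, Theorem 2A]. Over any field, failure to be absolutely irreducible of degree $m$ is equivalent to the vanishing of a fixed finite list of integer polynomials in the coefficients. Apply this to the finitely many $F_{1,r,\sigma}-R$ with $F_{1,r+L/\ell,\sigma}\ne F_{1,r,\sigma}$. We get finitely many elements of $\mathbb Q[R]$ with no common complex zero. They generate the unit ideal, so they have no common zero in $\overline{\mathbb F}_p$ for large $p$. ∎

## 4. Sums of sawtooth functions

Write $\chi(x)=\exp(2\pi\sqrt{-1}\,x)$. Let $\mathcal S_T$ be the set of functions
$$\psi(x)=\sum_{t\bmod T}\epsilon_t\,((x+t/T)),\qquad\epsilon_t\in\{0,\pm1\}.$$
Call $\psi$ *nontrivial* if some $\epsilon_t\ne0$. For $h\ge1$, its Fourier coefficients satisfy
$$|\hat\psi(h)|=\frac1{2\pi h}\Bigl|\sum_t\epsilon_t\chi(ht/T)\Bigr|.$$
By Parseval's identity on $\mathbb Z/T$, a nontrivial $\psi$ has
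$$|\hat\psi(h)|\ge\frac1{2\pi T}\quad\text{for some }1\le h\le T.\tag{8}$$

For real $x$ and an integer $J\ge1$, consider the finite Fourier expansion
$$\psi(x+v/J)=\sum_{-J/2<h\le J/2}\beta(h)\chi(hv/J)\qquad(v\in\mathbb Z).$$
The function $\psi$ is bounded by $T$ and has total variation at most $2T$ on $\mathbb R/\mathbb Z$. Summation by parts, and comparison of a Riemann sum with its integral, give
$$\beta(h)=O_T\Bigl(\frac1{1+|h|}\Bigr),\qquad |\beta(h)|=|\hat\psi(h)|+O_T(1/J)\ \ \text{ if }1\le h\le T<J/2.\tag{9}$$

**Lemma 9.** Given $T$ and $I$, there is $B$ with the following property. Let $\psi_0,\psi_1,\dots$ be at most $I$ functions in $\mathcal S_T$, with $\psi_0$ nontrivial. Let $x_i\in\mathbb R$ and $\theta_i\in\mathbb Q/\mathbb Z$. Suppose that $\sum_i\psi_i(x_i+v\theta_i)$ is independent of $v\in\mathbb Z$. Then there is an integer $1\le h\le B$ such that either $h\theta_0=0$, or $h\theta_0=h'\theta_i$ for some $i\ge1$ and some integer $|h'|\le B$.

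*Proof.* Suppose the conclusion fails, with $B>2T$. Then $\theta_0$ has order greater than $B$. Choose $h$ as in (8) for $\psi_0$. Expand the $i$-th summand as above, with $J$ equal to the order of $\theta_i$.

The total coefficient of the nontrivial character $v\mapsto\chi(h\theta_0v)$ must vanish. By (9), the summand $i=0$ contributes at least $1/(2\pi T)-O_T(1/B)$ in absolute value. Each other summand contributes at most one coefficient $\beta(h')$, and it has $|h'|>B$. Together these are $O_T(I/B)$. This is impossible for large $B$. ∎

## 5. Powers of large primes

Theorem 3 requires an auxiliary modulus. Fix $M\ge1$ and put $D=\operatorname{lcm}(L,\pi_M)$. The class of $(n,y)$ modulo $D$ determines both the polynomial giving $d_j(n,y)$ and the residue of $d_j(n,y)$ modulo $M$.

For a prime $\ell\mid D$, say that $(r,\sigma)$ *detects* $\ell$ if
$$F_{1,r+D/\ell,\sigma}\ne F_{1,r,\sigma}\qquad\text{or}\qquad d_1(r+D/\ell,\sigma)\not\equiv d_1(r,\sigma)\pmod M.$$

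Some pair $(r,0)$ always detects $\ell$. Indeed, $D/\ell$ fails to be a multiple of $L$ or of $\pi_M$. By (6), $L$ is the minimal period of $\rho\mapsto a_{0,\rho}$. So for some $r$,
$$a_{0,r+D/\ell}\ne a_{0,r}\qquad\text{or}\qquad a_0(r+D/\ell)\not\equiv a_0(r)\pmod M.\tag{10}$$

**Proposition 10.** Let $p$ be a prime, sufficiently large in terms of $k$ and $M$. Let $e\ge1$ and $N=Mp^e$, so that $P=p^eD$. Put $F=F_{1,r,\sigma}$. Suppose that $R\equiv d_1(r,\sigma)\pmod M$ and that $F-R$ is absolutely irreducible modulo $p$. Then:

(a) $P/p$ is not a quasiperiod of $f_{N,R}$.

(b) If $(r,\sigma)$ detects $\ell$, then $P/\ell$ is not a quasiperiod of $f_{N,R}$.

*Proof.* Implied constants depend only on $k$ and $M$. By Weil's theorem, the curve $C:F=R$ has $p+O(\sqrt p)$ points over $\mathbb F_p$. The derivatives $F_n,F_y$ are nonzero and have degree less than $m$. By Bézout's theorem, they vanish at only $O(1)$ points of $C$.

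**Part (a).** Choose $(n_0,y_0)\in C(\mathbb F_p)$ with $F_y\ne0$. Choose $n\ge0$ with $n\equiv n_0\pmod p$ and $n\equiv r\pmod D$. Splitting $S(n)$ according to $j$ and $y\bmod D$ expresses $Z(n)$ as the total number of solutions $z$ of at most $kD$ congruences
$$H(n,z)\equiv R\pmod{p^e},\qquad H\in\mathcal H.$$
One of these has $H=F$.

If $e=1$, then $1\le Z(n)\le kDm$. If $e\ge2$, each simple root modulo $p$ lifts uniquely, while the solutions above a multiple root are stable under $z\mapsto z+p^{e-1}$. In both cases $Z(n)$ is congruent modulo $p$ to an integer in $[1,kDm]$. So $p\nmid Z(n)$.

If $P/p$ were a quasiperiod, linearity and (4) would give
$$Z(n)=f_{N,R}(n+P)-f_{N,R}(n)=p\,\bigl(f_{N,R}(n+P/p)-f_{N,R}(n)\bigr),$$
a contradiction.

**Part (b).** Suppose $P/\ell$ is a quasiperiod. Choose $Q>0$ with $Q\equiv0\pmod{p^e}$ and $Q\equiv D/\ell\pmod D$. It is a multiple of $P/\ell$, so $\Psi(n)-\Psi(n+Q)=0$ by (5).

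Let $\bar D$ be an inverse of $D$ modulo $p^e$, and $u$ an inverse of $p^e$ modulo $D$. If $y\equiv z\pmod{p^e}$ and $y\equiv\sigma'\pmod D$, then
$$y/P\equiv\bar Dz/p^e+u\sigma'/D\pmod1.$$
Take $n\equiv r\pmod D$, and group the terms of $\Psi(n)-\Psi(n+Q)$ by their polynomial $H$. We obtain
$$\sum_{H\in\mathcal H}\ \sum_{\substack{z\bmod p^e\\H(n,z)\equiv R}}\psi_H(\bar Dz/p^e)=0\qquad\text{for all }n\bmod p^e,\tag{11}$$
where $\psi_H\in\mathcal S_D$ is independent of $n$.

Explicitly, let $H$ have type $j$. The coefficient of $((x+u\sigma'/D))$ in $\psi_H$ is $\iota(r)-\iota(r+D/\ell)$. Here $\iota(r')=1$ if $F_{j,r',\sigma'}=H$ and $d_j(r',\sigma')\equiv R\pmod M$, and $\iota(r')=0$ otherwise. Since $(r,\sigma)$ detects $\ell$, the function $\psi_F$ is nontrivial.

Over $\overline{\mathbb F}_p$, consider
$$V_H=\{(n,y,z):\ F(n,y)=H(n,z)=R\}.$$
The projection $V_H\to C$ is finite. So every irreducible component $W$ of $V_H$ is a curve dominating $C$, and the degrees of the components sum to at most $m^2$. In particular, $n$ and $y$ are nonconstant on $W$. Let $\Delta$ be the component $z=y$ of $V_F$. We claim:

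> $(\ast)$ If $h,h'\in\mathbb F_p$, $h\ne0$, and $h'z-hy$ is constant on $W$, then $H=F$, $W=\Delta$ and $h'=h$.

Indeed, $h'\neq0$ because $y$ is nonconstant. So $z=cy+c'$ on $W$, with $c=h/h'\ne0$. Then $H(n,cy+c')-R$ vanishes on $C$, and Lemma 5 proves the claim.

A nonconstant linear function on $W$ has degree at most $m^2<p$ as a rational function. So its differential is nonzero, and it is not of the form $g^p-g$.

*Case $e=1$.* We use the Weil–Bombieri bound [B, Theorem 6]. On an absolutely irreducible curve of bounded degree over $\mathbb F_p$, the sum of $\chi(\phi/p)$ over the rational points is $O(\sqrt p)$, provided the polynomial $\phi$ has bounded degree and is not of the form $g^p-g$ in the function field over $\overline{\mathbb F}_p$.

Components not defined over $\mathbb F_p$, and intersections of distinct components, contain only $O(1)$ rational points. So for $h\ne0$ in $\mathbb F_p$, claim $(\ast)$ gives
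$$\sum_{V_H(\mathbb F_p)}\chi\bigl(\bar D(h'z-hy)/p\bigr)=\begin{cases}p+O(\sqrt p)&\text{if }H=F\text{ and }h'=h,\\O(\sqrt p)&\text{otherwise.}\end{cases}$$

Choose $h$ as in (8) for $\psi_F$. Multiply (11) by $\sum_{y:\,F(n,y)=R}\chi(-h\bar Dy/p)$, and sum over $n\in\mathbb F_p$. Expand $\psi_H(v/p)=\sum_{h'}\beta_H(h')\chi(h'v/p)$. By (9), $\sum_{h'}|\beta_H(h')|=O(\log p)$. Therefore
$$0=p\,\beta_F(h)+O(\sqrt p\log p).$$
For large $p$, this contradicts (8) and (9).

*Case $e\ge2$.* Take $B$ from Lemma 9 with $T=D$ and $I=m|\mathcal H|$, and assume $p>B$. At a point $(n,y,z)\in V_H$, evaluate the derivatives of $F$ at $(n,y)$ and those of $H$ at $(n,z)$. Where it is defined, put
$$\lambda=\frac{H_nF_y}{H_yF_n}.\tag{12}$$

Let $W$ be a component of some $V_H$, other than $\Delta\subset V_F$. On $W$ we have
$$H_n\,dn+H_y\,dz=0,\qquad F_n\,dn+F_y\,dy=0,\qquad dn\ne0.$$
If $H_y$ vanishes identically on $W$, then so does $H_n$. Otherwise $\lambda=dz/dy$. In that case $(\ast)$ shows that $h'\lambda-h$ is not identically zero on $W$ when $h\ne0$ in $\mathbb F_p$.

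By Bézout's theorem, after discarding $O(1)$ points we can therefore choose $(n_0,y_0)\in C(\mathbb F_p)$, with $F_nF_y\ne0$, that has the following property. Every pair $(H,z_0)\ne(F,y_0)$ with $z_0\in\mathbb F_p$ and $H(n_0,z_0)=R$ satisfies one of these conditions:

1. $H_n=H_y=0$.
2. $H_y\ne0$, and $h'\lambda\ne h$ in $\mathbb F_p$ for all $1\le h\le B$ and $|h'|\le B$.

Lift $n_0$ to an integer. In (11), put $n=n_0+p^{e-1}\gamma v$, where $\gamma\equiv-DF_y/F_n\pmod p$ and $v\in\mathbb Z$. Since $2(e-1)\ge e$, the solutions $z$ above a pair of the first kind do not depend on $v$.

Above a pair of the second kind, and above $(F,y_0)$, Hensel's lemma gives a unique solution. It satisfies $z(v)\equiv z(0)+p^{e-1}D\lambda v\pmod{p^e}$. So (11) says that an expression
$$\psi_F(x_0+v/p)+\sum_i\psi_{H_i}(x_i+\lambda_iv/p)$$
is independent of $v$, where $i$ indexes the pairs of the second kind. This contradicts Lemma 9. ∎

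**Proof of Theorem 2.** Take $M=1$, so that $D=L$. Let $p$ be large and let $R$ be arbitrary. For each prime $\ell\mid L$, Lemma 8 gives a pair $(r,\sigma)$ that detects $\ell$ and satisfies the hypotheses of Proposition 10. So neither $P/p$ nor any $P/\ell$ is a quasiperiod of $f_{p^e,R}$. By Theorem 1, the minimal quasiperiod is $P=p^eL$. ∎

## 6. High powers of an arbitrary prime

**Proposition 11.** Fix a prime $p$ and an integer $M\ge1$ coprime to $p$. Then $\Pi_{Mp^e}=\pi_{Mp^e}$ for all sufficiently large $e$.

*Proof.* Let $N=Mp^e$, and let $D'$ be the part of $D=\operatorname{lcm}(L,\pi_M)$ coprime to $p$. By (1), $P=p^ED'$ with $E=e+b-1$. Fix a prime $\ell\mid pD'$. We show that $P/\ell$ is not a common quasiperiod when $e$ is large. Implied constants are independent of $e$.

The ring $\mathcal Z=\mathbb Z_p\times\mathbb Z/D'$ contains $\mathbb Z$ densely, and maps onto $\mathbb Z/P$ and $\mathbb Z/D$. So $a_i\bmod N$, $d_j\bmod N$, $S$ and $\Psi$ make sense for arguments in $\mathcal Z$. Polynomials and the $p$-adic absolute value are applied to the first coordinate. By density, $a_i$ and $d_j$ are still given modulo $p^e$ by their polynomials on each class modulo $D$.

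**Step 1: a shift that changes $a_0$.** We find a nonempty open set $U\subset\mathcal Z$, independent of $e$ and contained in one class $r$ modulo $D$, with the following property. For every large $e$, some multiple $Q$ of $P/\ell$ satisfies
$$p^{E-1}\mid Q,\qquad a_0(x+Q)\not\equiv a_0(x)\pmod N\quad\text{for all }x\in U.\tag{13}$$

Suppose $\ell\ne p$. Take $Q\equiv0\pmod{p^E}$ and $Q\equiv D/\ell\pmod D$, and choose $r$ as in (10). In the first alternative of (10), let $U$ be a small open subset of the class $r$ on which $|a_{0,r+D/\ell}-a_{0,r}|_p$ is a nonzero constant. In the second alternative, let $U$ be the whole class.

Suppose $\ell=p$. Take $Q=P/p$. For large $e$ we have $D\mid Q$, and Taylor's formula gives
$$a_0(x+Q)-a_0(x)\equiv Q\,a_{0,\rho}'(x)\pmod{p^e\mathbb Z_p}\qquad(x\equiv\rho\bmod D).$$
By (1), $Q$ is not a period of $a_0$ modulo $p^e$. So $v_p(a'_{0,r}(x))<2-b$ for some $x$ in some class $r$. This condition is open and independent of $e$, and it defines $U$.

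**Step 2: a generic point.** Choose $n_0\equiv r$ and $y_0\equiv0$ modulo $D$ in $\mathcal Z$, with $n_0+y_0\in U$, whose $p$-adic coordinates are algebraically independent over $\mathbb Q$. Put $F=F_{1,r,0}$ and $R_0=F(n_0,y_0)\in\mathbb Z_p$. Then $n_0$ and $R_0$ are algebraically independent.

Call $(H,z)\in\mathcal H\times\mathbb Z_p$ a *root* if $H(n_0,z)=R_0$. There are finitely many roots. For each of them, $n_0$ and $z$ are algebraically independent, so $H_y(n_0,z)\ne0$. Also $F_n(n_0,y_0)\ne0$. Hence (12) defines $\lambda(H,z)\in\mathbb Q_p$. We claim that
$$\lambda(H,z)\notin\mathbb Q\setminus\{0\}\qquad\text{for every root }(H,z)\ne(F,y_0).\tag{14}$$

Let $K$ be the algebraic closure of $\mathbb Q(R_0)$ in $\overline{\mathbb Q}_p$. The exceptional values in Lemma 6 for $F$ form a finite set stable under $\operatorname{Aut}(\mathbb C)$, so they are algebraic. Since $R_0$ is transcendental, $F-R_0$ is irreducible over $K$. The point $(n_0,y_0)$ is a generic point of this curve.

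Extend the $K$-derivation $\partial=d/dn_0$ to the algebraic closure of $K(n_0)$. Its kernel is $K$, and $\partial z=\lambda\,\partial y_0$. If $\lambda$ is a nonzero rational number, then $z=\lambda y_0+c'$ with $c'\in K$. So $F-R_0$ divides $H(n,\lambda y+c')-R_0$. Lemma 5 gives $(H,z)=(F,y_0)$, which proves (14).

**Step 3: linearization.** Let $R=d_1(n_0,y_0)\bmod N$. Put $s=\lfloor e/3\rfloor$ and $\gamma=-D'F_y(n_0,y_0)/F_n(n_0,y_0)$. For $v\in\mathbb Z$, let
$$n(v)=n_0+(p^{E-s}\gamma v,\,0),$$
which lies in $\mathcal Z$ for large $e$. Let $n'$ be either $n(v)$ or $n(v)+Q$. Then $|n'-n_0|_p=O(p^{-2e/3})$.

Suppose $H(n',y)\equiv R_0\pmod{p^e}$. Then $|H(n_0,y)-R_0|_p=O(p^{-2e/3})$. All roots are simple, so $|y-z|_p=O(p^{-2e/3})$ for a unique root $(H,z)$.

In this range, the nonlinear terms in Taylor's formula are $O(p^{-4e/3})$. So for large $e$, the solutions attached to $(H,z)$ are exactly the solutions of
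$$H_n(n_0,z)(n'-n_0)+H_y(n_0,z)(y-z)\equiv0\pmod{p^e\mathbb Z_p}.\tag{15}$$
They form a $p$-adic disc of radius $O(p^{-E})$. Hence $|S(n')|=O(1)$.

The disc for $v$ is the disc for $v=0$ translated by $p^{E-s}D'\lambda(H,z)v$. For large $e$, neither this translation nor the change in $n'$ alters classes modulo $D$. So they preserve both the polynomial in use and the congruence modulo $M$. The translation changes $y/P$ by $v\theta$, where
$$\theta=\lambda(H,z)\,p^{-s}\in\mathbb Q_p/\mathbb Z_p\subset\mathbb Q/\mathbb Z.$$

Now consider the elements of $S(n_0)$ and $S(n_0+Q)$ attached to the root $(F,y_0)$. They all have $j=1$. By (15) and $p^{E-1}\mid Q$, they satisfy $|y-y_0|_p=O(p^{-E})$. So their positions $y/P$ differ by multiples of $1/T$, for some $T$ independent of $e$.

Their contribution to $\Psi(n(v))-\Psi(n(v)+Q)$ is therefore $\psi_0(x_0+vp^{-s})$ for some $\psi_0\in\mathcal S_T$. Applying (13) at $x=n_0+y_0$ shows that $(1,y_0)$ lies in $S(n_0)$ but not in $S(n_0+Q)$. So $\psi_0$ is nontrivial. Altogether,
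$$\Psi(n(v))-\Psi(n(v)+Q)=\psi_0(x_0+vp^{-s})+\sum_i\pm((x_i+v\theta_i)).$$
There are $O(1)$ terms, and each $\theta_i$ comes from a root other than $(F,y_0)$.

If $P/\ell$ were a quasiperiod of $f_{N,R}$, the left side would vanish by (5). By Lemma 9, $p^s\mathbb Z_p$ would then contain one of the numbers
$$h\quad\text{or}\quad h-h'\lambda(H,z),\qquad 1\le h\le B,\quad |h'|\le B,\quad (H,z)\ne(F,y_0).$$
This is a finite list independent of $e$, and by (14) all its members are nonzero. For large $e$ we have a contradiction. ∎

## 7. General moduli

**Proof of Theorem 3.** We first claim that, for each fixed $M$,
$$\Pi_{Mp^e}=\pi_{Mp^e}\quad\text{for all but finitely many prime powers }p^e\text{ coprime to }M.\tag{16}$$

For each prime $\ell\mid D$, choose a pair $(r,0)$ that detects $\ell$. By Lemma 6, choose an integer $R\equiv d_1(r,0)\pmod M$ such that $F_{1,r,0}-R$ is absolutely irreducible. By Noether's theorem, it remains so modulo all large primes. Proposition 10 now gives the equality in (16) for all large $p$ and all $e\ge1$. Proposition 11 handles the finitely many remaining primes. This proves the claim.

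If $N'\mid N$, then each $f_{N',R'}$ is a sum of functions $f_{N,R}$. Hence $\Pi_{N'}\mid\Pi_N$.

Choose $C_1\ge1$ so that the equality in (16) holds for $M=1$ and all $p^e>C_1$. Choose $C_2\ge C_1$ so that it holds for all $M\le C_1$ and all $p^e>C_2$ coprime to $M$. All but finitely many $N$ have a prime power $p^e\|N$ with $p^e>C_2$. For such an $N$, consider any prime power $M\|N$.

- If $M>C_1$, then $\pi_M=\Pi_M$, which divides $\Pi_N$.
- If $M\le C_1$, then $M$ is coprime to $p$. So $\pi_M$ divides $\pi_{Mp^e}=\Pi_{Mp^e}$, which divides $\Pi_N$.

By (1), $\pi_N\mid\Pi_N$. Theorem 1 gives the reverse divisibility. ∎

**Proof of Proposition 4.** For $k=3$, the number $a_0(x)$ is the integer nearest to $(x+3)^2/12$, and $a_1(y)=-\lfloor(y+1)^2/4\rfloor$. By symmetry and (3), every coefficient $c$ is a value of $d_0$ or $d_1$. Hence
$$12c=X^2-3Y^2+\eta\qquad\text{for some }X,Y\in\mathbb Z\text{ and }\eta\in\{-4,-1,0,2,3,6\}.$$

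Choose six distinct primes $p_\eta\equiv\pm5\pmod{12}$, one for each $\eta$. Let $N$ be any multiple of $\prod_\eta p_\eta^2$. Choose $R$ with $12R\equiv\eta+p_\eta\pmod{p_\eta^2}$ for every $\eta$.

If $c\equiv R\pmod N$, then $X^2-3Y^2\equiv p_\eta\pmod{p_\eta^2}$ for some $\eta$. Since $3$ is a quadratic nonresidue modulo $p_\eta$, this prime divides both $X$ and $Y$. Then $p_\eta^2$ divides $X^2-3Y^2$, a contradiction. So $f_{N,R}$ is identically zero. ∎
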